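\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\spn}{\operatorname{span}}

\title[The complement of a linear free divisor]{Lie algebra cohomology and the complement of a linear free divisor}
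\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A \emph{linear free divisor} $D\subset\C^n$ is the complement of the open orbit of an $n$-dimensional linear group $G$ whose infinitesimal action has a reduced determinant. Pike proved that the Lie algebra $\g$ of $G$ counts the components of $D$; equivalently, the natural map $H^d(\g)\to H^d(\C^n\setminus D)$ is bijective for $d=1$. Granger, Mond, Nieto-Reyes and Schulze suggested that it is bijective for every $d$, and proved this for $n\leq4$ and for reductive $G$.

We settle this conjecture in every dimension: it is true for $n\leq7$ and false for each $n\geq 8$. The counterexamples come from quivers with oriented cycles, and the first failure can occur in any prescribed degree $d\geq2$. We also disprove Pike's conjecture on the decomposition of additive relative invariants.
\end{abstract}
\maketitle
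\tableofcontents

\section*{Introduction}
A reduced hypersurface $D$ in an $n$-dimensional complex vector space $V$ is a \emph{linear free divisor} if its module of logarithmic vector fields has a basis of linear vector fields. The connected group $G\subseteq\GL(V)$ of linear symmetries of $D$ then has dimension $n$, and $\Omega:=V\setminus D$ is a single orbit. The global logarithmic forms compute the cohomology of the Lie algebra $\g$ of $G$ (\cite[\S3]{gmns}), so restricting them to $\Omega$ gives \emph{comparison maps}
\begin{equation}\label{eqn:comparison}
H^d(\g)\longrightarrow H^d(\Omega),
\end{equation}
with complex coefficients. The \emph{global logarithmic comparison theorem} (GLCT) is said to hold for $D$ if all of these are isomorphisms.

Pike \cite{pike} showed that $G$ has no nontrivial homomorphism to $(\C,+)$, and deduced that $D$ has $\dim(\g/[\g,\g])$ irreducible components. This says that \eqref{eqn:comparison} is always an isomorphism for $d=1$. In higher degrees, Granger, Mond, Nieto-Reyes and Schulze \cite{gmns} proved the GLCT when $G$ is reductive and when $n\leq 4$. It also holds when $D$ is locally quasihomogeneous, by the local comparison theorem of \cite{cnm}. The introduction of \cite{gmns} tentatively conjectures that every linear free divisor is strongly Euler homogeneous, satisfies the local comparison theorem, and satisfies the GLCT. Del Valle Rodr\'iguez \cite{delvalle} refuted the first two statements with an example in $\C^5$. To our knowledge the third has remained open for every $n\geq5$.

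Here we determine how far Pike's theorem extends, both in the degree and in the dimension. By Theorem \ref{thm:main}, \emph{the GLCT holds for all linear free divisors in $\C^n$ if and only if $n\leq7$}, and \emph{the map \eqref{eqn:comparison} is an isomorphism for all linear free divisors if and only if $d\leq1$}. A counterexample of the least possible dimension is
\begin{equation}\label{eqn:eight}
x_1x_2\,(x_2^2q_1+x_1x_2z_2-x_1p_2q_2)\,(x_1^2q_2+x_1x_2z_1-x_2p_1q_1)=0
\end{equation}
in $\C^8$, for which $\dim H^2(\g)=7$ and $\dim H^2(\Omega)=6$.

We recall the necessary facts about linear free divisors in \S\ref{sec:lfds}. In \S\ref{sec:cohomology} we express the failure of the GLCT in terms of the unipotent radical of $G$. In \S\ref{sec:solvable} we study solvable $G$ in any dimension, and find conditions under which the weights of the unipotent radical lie in an open half-space.

In \S\ref{sec:exs} we attach a linear free divisor to each quiver without loops or isolated vertices. It satisfies the GLCT exactly when the quiver has no oriented cycle (Theorem \ref{thm:quiver}), and \eqref{eqn:eight} comes from the cycle of length $2$. These divisors are different from the discriminants in quiver representation spaces studied in \cite{gmns,gms}, whose groups are reductive. We also give a counterexample to \cite[Conjecture 3.16]{pike}.

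Finally, in \S\ref{sec:main} we prove the GLCT for $n\leq7$. The proof does not use a classification of linear free divisors.

\section{Linear free divisors}\label{sec:lfds}
Throughout, $\dim V=n$. An element $A\in\gl(V)$ defines the vector field $v\mapsto Av$, and we write $Af$ for its effect on a function $f$. For a subalgebra $\g\subseteq\gl(V)$ with basis $A_1,\ldots,A_n$, let
$$\Delta(v)=\det(A_1v,\ldots,A_nv).$$

\begin{theorem}[{\cite[Lemma 1.9]{saito}, \cite[\S2]{gmns}}]\label{thm:saito}
If $\Delta$ is nonzero and reduced, then $D=\{\Delta=0\}$ is a linear free divisor, and $\g$ is the Lie algebra of the identity component $G$ of the stabilizer of $D$ in $\GL(V)$. Every linear free divisor arises in this way, and $\Omega=V\setminus D$ is a $G$--orbit with finite isotropy groups.
\end{theorem}

Fix such a $D$. Let $f_1,\ldots,f_r$ be the irreducible factors of $\Delta$, and $D_i=\{f_i=0\}$. Each $f_i$ is a \emph{relative invariant}: $f_i(gv)=\chi_i(g)f_i(v)$ for a character $\chi_i$ of $G$. For any connected linear group with an open orbit, the irreducible polynomial relative invariants have independent characters, and every relative invariant is a constant times a monomial in them (\cite[Theorem 2.9]{kimura}). In particular, relative invariants with the same character are proportional. We write characters additively and identify them with their derivatives.

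Choose a Levi decomposition $G=L\ltimes U$, with $U$ the unipotent radical. Let $\fl$ and $\fu$ be the Lie algebras, let $\fz$ be the center of $\fl$, and let $m=\dim\fu$. The identity endomorphism $I$ lies in $\fz$. The first part of the next theorem is due to Pike, and the second to Brion and Pike.

\begin{theorem}[{\cite[Theorems 5.2, 5.6, 5.8, Lemma 5.4, Corollary 5.12]{pike}; see also \cite[Theorem 2.1]{gms}}]\label{thm:pike}
With the notation above:
\begin{enumerate}
\item The $\chi_i$ form a basis of $(\g/[\g,\g])^*$, we have $\fu\subseteq[\g,\g]$, and $\dim\fz=r$.
\item Each $D_i$ contains an open orbit $D_i^0$. The isotropy group at $v\in D_i^0$ has a one-dimensional torus as its identity component. Its Lie algebra is spanned by an element $X$ with $\chi_i(X)=1$ and $\chi_j(X)=0$ for $j\neq i$, and $X$ acts by $1$ on $V/T_vD_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:basic}
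For a linear free divisor:
\begin{enumerate}
\item\label{it:normalizer} Any $A\in\gl(V)$ with $[A,\g]\subseteq\g$ lies in $\g$.
\item\label{it:rank} Every nonzero element of $\fu$ has rank at least $2$.
\item\label{it:spectrum} For $X$ as in Theorem \ref{thm:pike}(2), the list of eigenvalues of $X$ on $V$ is obtained from the list on $\g$ by replacing one $0$ with $1$.
\item\label{it:product} No nonzero constant vector field annihilates all of the $f_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
In \eqref{it:normalizer}, $\exp(tA)$ normalizes $G$, so it preserves the open orbit and hence $D$. An element of rank $1$ vanishes on a hyperplane, which must meet $\Omega\cup\bigcup_iD_i^0$. The isotropy algebras there contain no nonzero nilpotent element, proving \eqref{it:rank}. The isomorphism $\g/\C X\cong T_vD_i$ gives \eqref{it:spectrum}. For \eqref{it:product}, all logarithmic vector fields vanish at the origin.
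\end{proof}

\section{Lie algebra cohomology}\label{sec:cohomology}
For a Lie algebra or a space, let $P(-)$ denote the Poincar\'e polynomial in a variable $t$. The following is a direct application of a theorem of Hochschild and Serre.

\begin{proposition}\label{prop:hs}
The maps \eqref{eqn:comparison} are surjective, and
$$P(\g)=P(\Omega)\cdot\sum_{d\geq0}\dim H^d(\fu)^L\,t^d.$$
Thus the GLCT holds if and only if $H^d(\fu)^L=0$ for all $d>0$. Otherwise, the least $d>0$ with $H^d(\fu)^L\neq0$ is the least degree in which \eqref{eqn:comparison} is not injective.
\end{proposition}
\begin{proof}
By \cite[\S3]{gmns}, the complex of global logarithmic forms is quasi-isomorphic to its part of degree zero, which is the cochain complex of $\g$. These forms pull back under an orbit map $G\to\Omega$ to the right-invariant forms on $G$. The orbit map induces an isomorphism on cohomology (\cite[\S2]{gmns}), as does the inclusion in $G$ of a maximal compact subgroup of $L$. The cohomology of that subgroup is computed by invariant forms. Hence $H^*(\Omega)\cong H^*(\fl)$, and \eqref{eqn:comparison} becomes the restriction $H^*(\g)\to H^*(\fl)$.

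This restriction is surjective because $\fl$ is a retract of $\g$. Since $\fl$ also acts semisimply on $\g$, \cite[Theorem 12]{hs} gives $H^*(\g)\cong H^*(\fl)\otimes H^*(\g,\fl)$. The relative cochain complex is $(\bigwedge\fu^*)^L$, whose cohomology is $H^*(\fu)^L$.
\end{proof}

Theorem \ref{thm:pike}(1) implies
\begin{equation}\label{eqn:h1}
\fu=[\fu,\fu]+[\fl,\fu],\qquad\text{that is,}\qquad H^1(\fu)^L=0.
\end{equation}

\begin{definition}
We call $D$ \emph{positive} if some element of $\fz$ has only positive real eigenvalues on $\fu$.
\end{definition}

In this case $(\bigwedge^d\fu^*)^L=0$ for all $d>0$, so a positive divisor satisfies the GLCT.

\section{Solvable groups}\label{sec:solvable}
In this section $G$ is solvable. Then $L=T$ is a torus of dimension $r$, with Lie algebra $\ft$, and $n=r+m$. The divisor is positive exactly when the weights of $T$ on $\fu$ lie in an open half-space. Let $X_1,\ldots,X_r$ be the basis of $\ft$ dual to $\chi_1,\ldots,\chi_r$.

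\subsection{Triangular coordinates}
A function $f$ has \emph{weight} $\alpha$ if $Xf=\alpha(X)f$ for all $X\in\ft$. If $\xi\in\fu$ has weight $\beta$, then $\xi f$ has weight $\alpha-\beta$. We choose \emph{triangular coordinates} on $V$: a basis $y_1,\ldots,y_n$ of $V^*$ consisting of weight vectors, with $\xi y_j\in\spn(y_1,\ldots,y_{j-1})$ for all $\xi\in\fu$.

The \emph{pivot} of $f_i$ is the last coordinate occurring in it. Let $c_i$ be the partial derivative of $f_i$ with respect to its pivot. The next two lemmas are variants of the classical Chevalley--Rosenlicht description of the orbits of a unipotent group (see \cite[\S3.1]{cg}).

\begin{lemma}\label{lemma:pivots}
The $f_i$ have distinct pivots, one of which is $y_n$. Number the $f_i$ in the order of their pivots. Then $c_i$ is a constant times a monomial in $f_1,\ldots,f_{i-1}$.

Let $M$ be the determinant of the $m\times m$ matrix $(\xi y)$, where $\xi$ runs through a basis of $\fu$ and $y$ through the coordinates that are not pivots. Then $M$ is a nonzero constant times $c_1\cdots c_r$.
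\end{lemma}
\begin{proof}
On $\C[y_1,\ldots,y_j]$ the derivation $\partial/\partial y_j$ commutes with $\fu$, so $c_i$ is a relative invariant. If $f_i$ and $f_l$ had the same pivot for some $l\neq i$, then $c_i/f_i$ and $c_l/f_l$ would have the same character and be proportional. However, only the first has a pole along $D_i$. So the pivots are distinct. The irreducible factors of $c_i$ differ from $f_i$ and involve no coordinate after its pivot, so they are among $f_1,\ldots,f_{i-1}$. By Corollary \ref{cor:basic}\eqref{it:product}, $y_n$ is a pivot.

The Jacobian determinant of the $f_i$ together with the non-pivot coordinates is $\pm c_1\cdots c_r$. Pair the differentials of these $n$ functions with a basis of $\ft\oplus\fu$. Since $\fu$ annihilates each $f_i$, the resulting matrix is block triangular. Up to a nonzero constant we obtain $\Delta\,c_1\cdots c_r=f_1\cdots f_r\,M$.
\end{proof}

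Write $x_1,\ldots,x_k$ for the $f_i$ of degree one. We have $k\geq1$, as $y_1$ is a relative invariant. From now on we take $x_1,\ldots,x_k$ as the first $k$ coordinates, and write $F_1,\ldots,F_s$ for the remaining $f_i$, in the order of their pivots. Since $\deg\Delta=n$,
\begin{equation}\label{eqn:degrees}
n=k+s+m,\qquad m=\sum_{i=1}^s(\deg F_i-1)\geq s.
\end{equation}

\subsection{Generic points}
For a set $P$ of coordinates, let $V_P$ be the span of the corresponding basis vectors of $V$, and let $e_P$ be their sum.

\begin{lemma}\label{lemma:points}
For each $i$ there is a set $P_i$ of $r-1$ coordinates, with linearly independent weights vanishing on $X_i$, such that $v_i:=e_{P_i}$ lies in $D_i^0$. Moreover, $T_{v_i}D_i=\fu v_i\oplus V_{P_i}$, and for $j\neq i$ the polynomial $f_j$ contains a monomial in the coordinates of $P_i$.
\end{lemma}
\begin{proof}
First let $T\ltimes U'$ be any connected solvable group acting linearly with an open orbit on a space with triangular coordinates. We claim that this orbit contains a point $e_P$ such that the weights of $P$ are independent and the isotropy group lies in $T_PU'$. Here $T_P$ is the common kernel of these weights.

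By induction there is such a point $e_P$ in the quotient space obtained by forgetting the last coordinate $y$. Its isotropy group has the form $T_P\ltimes U''$, and has an open orbit on the affine line over $e_P$. The group $U''$ acts on this line by translations. If it acts nontrivially, then it is transitive, and we take the point with $y=0$. Otherwise $T_P$ has an open orbit, so the weight of $y$ is independent of those of $P$, and we take $y=1$. This proves the claim.

By Theorem \ref{thm:pike}(2) and the conjugacy of maximal tori, some $v\in D_i^0$ is annihilated by $X_i$. As $X_i$ acts by $1$ on $V/\g v$, the orbit of $v$ under the centralizer of $X_i$ is open in $\ker X_i$. Applying the claim to this action gives $P_i$. The isotropy algebra of $v_i$ is $\C X_i$, so $|P_i|=r-1$ and $\g v_i=\fu v_i\oplus\ft v_i=\fu v_i\oplus V_{P_i}$. The last statement holds because $f_j(v_i)\neq0$.
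\end{proof}

\subsection{Removing a component}
\begin{lemma}\label{lemma:remove}
Let $r\geq2$, and suppose that $f_1,\ldots,f_{r-1}$ involve only coordinates whose weights vanish on $X_r$. Then $f_1\cdots f_{r-1}$ defines a linear free divisor $D'$ in $\ker X_r$ with a solvable group. If $D'$ is positive, then so is $D$.
\end{lemma}
\begin{proof}
Grade $V$ and $\g$ by the eigenvalues of $X_r$, which are rational. By Corollary \ref{cor:basic}\eqref{it:spectrum}, $\dim\g_c=\dim V_c$ for $c<0$. For $w\in V_0$, let $\Delta_-(w)$ be the determinant of the map $\g_{<0}\to V_{<0}$, $A\mapsto Aw$. It is nonzero at $v_r$, and is a relative invariant of the centralizer $G_0$ of $X_r$, which has an open orbit in $V_0$.

The characters of $G_0$ that vanish on $X_r$ form a group of rank $r-1$. Hence $f_1,\ldots,f_{r-1}$ are all of the irreducible polynomial relative invariants on $V_0$, and $\Delta_-$ is a constant times a monomial in them.

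Fix $i<r$. The $r-2$ polynomials $f_j$ with $j\neq i,r$ have independent weights, and each contains a monomial in $P_i$. So at least $r-2$ coordinates of $P_i$ have weights vanishing on $X_r$. As $f_r$ also contains a monomial in $P_i$, the weight of the remaining coordinate is positive on $X_r$. Thus $v_i=w+w'$ with $w\in V_0$ and $w'\in V_{>0}$, and $f_i(w)=0$.

Since $D_i$ is invariant under translation by $V_{<0}$, we have $V_{<0}\subseteq\g v_i$. Therefore the map $\g_{<0}\to V/V_{\geq0}$, $A\mapsto Av_i$, is surjective. It is block triangular with determinant $\Delta_-(w)$, so $f_i$ does not divide $\Delta_-$. It follows that $\Delta_-$ is constant. Its degree is $\dim V_{<0}$, so $V_{<0}=0$ and $\g_{<0}=0$.

Now $\C X_r\oplus\g_{>0}$ maps $V$ into $V_{>0}$. Hence the determinant for the action of $\g_0/\C X_r$ on $V_0$ divides $\Delta$, and is reduced. By Theorem \ref{thm:saito} it defines a linear free divisor, which is $D'$, and whose unipotent radical has Lie algebra $\fu_0$. If $X\in\ft$ has positive eigenvalues on $\fu_0$ and real eigenvalues on $\fu$, then $X+cX_r$ has positive eigenvalues on $\fu$ for large $c$.
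\end{proof}

\begin{corollary}\label{cor:onenonlinear}
In any dimension, a linear free divisor with a solvable group and at most one nonlinear component is positive, and so satisfies the GLCT.
\end{corollary}
\begin{proof}
If $s=0$, then $\fu=0$ by \eqref{eqn:degrees}. If $s=1$, then Lemma \ref{lemma:remove} applies and $D'$ has only linear components.
\end{proof}

\subsection{Cones of weights}\label{subsec:cones}
Let $T'\subseteq T$ be the $s$-dimensional subtorus fixing $x_1,\ldots,x_k$. We call the restriction of a weight to $T'$ a \emph{reduced weight}. The reduced weights $\psi_1,\ldots,\psi_s$ of $F_1,\ldots,F_s$ are a basis of the real vector space spanned by the characters of $T'$.

For $i\leq k$, the set $P_i$ consists of the $x_j$ with $j\neq i$ and a set $R_i$ of $s$ further coordinates. The reduced weights of $R_i$ are also a basis. They span a pointed cone $C_i$, which contains every $\psi_j$ by Lemma \ref{lemma:points}. Let $N=\{x_1=\cdots=x_k=0\}$, so that $\fu V\subseteq N$. As $T_{v_i}D_i=\{x_i=0\}$, the same lemma gives
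\begin{equation}\label{eqn:splitN}
N=\fu v_i\oplus V_{R_i}.
\end{equation}

\begin{lemma}\label{lemma:cones}
Suppose that $M$ is a constant times a monomial in $x_1,\ldots,x_k$. Then:
\begin{enumerate}
\item The pivot of $F_j$ has reduced weight $\psi_j$. The non-pivot coordinates have the same reduced weights as $\fu$, with multiplicities.
\item Every reduced weight of $\fu$ lies in $C_i\setminus\{0\}$ for some $i\leq k$.
\end{enumerate}
In particular, $D$ is positive if $k=1$.
\end{lemma}
\begin{proof}
The statement about pivots holds because each $c_j$ is now a monomial in the $x_i$, up to a constant. In the matrix defining $M$, use a weight basis of $\fu$ and set all coordinates but $x_1,\ldots,x_k$ to zero. The result is block diagonal, with one block for each reduced weight, and still has determinant $M$. So the blocks are square, which proves (1), and the determinant of each is a nonconstant monomial.

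Given a reduced weight $\alpha$ of $\fu$, choose $x_i$ dividing the determinant of its block. Suppose that $\alpha\notin C_i\setminus\{0\}$. Then there is a real $X$ in the Lie algebra of $T'$ that is positive on the weights of $R_i$ and has $\alpha(X)\leq0$. Grade by the eigenvalues of $X$. All $\psi_j(X)$ are positive, so the coordinates on $N/N_{>0}$ are non-pivots, and $\dim N/N_{>0}=\dim\fu_{\leq0}$.

By \eqref{eqn:splitN}, the map $\fu_{\leq0}\to N/N_{>0}$, $\xi\mapsto\xi v_i$, is surjective and hence bijective. It is block triangular. Its determinant is the product of the determinants of the above blocks with weights nonpositive on $X$, evaluated at $x_i=0$ and $x_j=1$ for $j\neq i$. The block of $\alpha$ makes this product zero, a contradiction.
\end{proof}

\section{Examples}\label{sec:exs}
\subsection{Divisors from quivers}
Let $Q$ be a finite quiver without loops or isolated vertices. Let $Q_0$ be its set of vertices and $Q_1$ its set of arrows, with $a\in Q_1$ going from $a^-$ to $a^+$. Call $S\subseteq Q_1$ \emph{balanced} if at every vertex as many arrows of $S$ enter as leave.

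Take four coordinates $x_a,p_a,q_a,z_a$ for each arrow, and for $i\in Q_0$ define
$$\varphi_i=\sum_{a^-=i}\frac{q_a}{x_a}+\sum_{a^+=i}\frac{x_az_a-p_aq_a}{x_a^2},
\qquad
F_i=\varphi_i\prod_{a^-=i}x_a\prod_{a^+=i}x_a^2.$$

\begin{theorem}\label{thm:quiver}
The polynomial $\prod_ax_a\prod_iF_i$ defines a linear free divisor in $\C^{4|Q_1|}$ with a solvable group, and
$$P(\Omega)=(1+t)^{|Q_0|+|Q_1|},\qquad P(\g)=P(\Omega)\sum_{S\text{ balanced}}t^{|S|}.$$
The GLCT holds if and only if $Q$ has no oriented cycle. Otherwise it first fails in the degree equal to the length of a shortest oriented cycle.
\end{theorem}

The proof lets a subgroup of the units of a commutative algebra act on the algebra, as in Hassett--Tschinkel \cite{ht}. Its invariants are coefficients of the logarithm, as in the work of Fels--Kaup \cite{fk} on affinely homogeneous hypersurfaces.

\begin{proof}
Let $V$ be the algebra $\prod_a\C[\sigma_a,\tau_a]/(\sigma_a^2,\tau_a^2)$, with primitive idempotents $1_a$ and radical $\fm$. Write its elements as
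$$v=\sum_a(x_a1_a+p_a\sigma_a+q_a\tau_a+z_a\sigma_a\tau_a).$$
Grade $V$ by $\Z^{Q_0}$, with standard basis $(\epsilon_i)$, by setting
$$\deg\tau_a=\epsilon_{a^-},\qquad \deg\sigma_a=\epsilon_{a^+}-\epsilon_{a^-},\qquad\text{so that}\quad\deg\sigma_a\tau_a=\epsilon_{a^+}.$$
Let $Y_i$ be the derivation that multiplies a homogeneous element by the $i$th entry of its degree. Let $\lambda_i$ be the linear form on $\fm$ that is $1$ on the basis vectors $\tau_a$ and $\sigma_a\tau_a$ of degree $\epsilon_i$, and $0$ on all other basis vectors. The $\lambda_i$ are linearly independent, and $\fu:=\bigcap_i\ker\lambda_i$ is a graded subspace of $\fm$.

Let $\fu$ and the $1_a$ act on $V$ by multiplication, and let $\ft$ be spanned by the $1_a$ and the $Y_i$. Then $\g=\ft\oplus\fu$ is a Lie algebra of dimension $4|Q_1|$, in which $\ft$ is diagonal and $\fu$ is an abelian ideal of nilpotent endomorphisms.

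If all $x_a$ are nonzero, then $v=(\sum_ax_a1_a)\exp(w)$, where
$$w=\sum_a\Big(\frac{p_a}{x_a}\sigma_a+\frac{q_a}{x_a}\tau_a+\frac{x_az_a-p_aq_a}{x_a^2}\sigma_a\tau_a\Big).$$
Thus $\lambda_i(w)=\varphi_i$. Multiply the columns of $\Delta(v)$ by $v^{-1}$. They become the $1_a$, a basis of $\fu$, and the vectors $v^{-1}Y_iv=Y_iw$. We have $\lambda_i(Y_iw)=\varphi_i$ and $\lambda_j(Y_iw)=0$ for $j\neq i$. Multiplication by $v$ has determinant $\prod_ax_a^4$, so up to a nonzero constant
$$\Delta=\prod_ax_a^4\prod_i\varphi_i=\prod_ax_a\prod_iF_i.$$

As there are no loops, each arrow contributes at most one term to $\varphi_i$. Hence no $x_a$ divides $F_i$. Also, $F_i$ has degree one in some $q_a$ or $z_a$, and the coefficient is a monomial in the $x_b$. So $F_i$ is irreducible. The $F_i$ have distinct weights under the $Y_j$, so $\Delta$ is reduced and Theorem \ref{thm:saito} applies. Here $L$ is a torus of dimension $|Q_0|+|Q_1|$, which gives $P(\Omega)$.

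Since $\fu$ is abelian and commutes with the $1_a$, the space $H^*(\fu)^L$ is dual to the part of $\bigwedge\fu$ of degree $0\in\Z^{Q_0}$. A homogeneous basis of $\fu$ consists of the $\sigma_a$ together with vectors whose degrees are among the $\epsilon_i$. The sum of the entries of the degree is $0$ on the former and $1$ on the latter. So the part of degree $0$ has the basis $\bigwedge_{a\in S}\sigma_a$, with $S$ balanced.

Proposition \ref{prop:hs} now gives $P(\g)$. The last statements follow because oriented cycles are balanced and every nonempty balanced set contains one.
\end{proof}

\begin{example}\label{ex:eight}
The oriented cycle of length $2$ gives \eqref{eqn:eight}, with cubic factors $F_1$ and $F_2$. The Lie algebra is spanned by the following four vector fields and their images under the exchange of the indices $1$ and $2$:
\begin{align*}
&x_1\partial_{x_1}+p_1\partial_{p_1}+q_1\partial_{q_1}+z_1\partial_{z_1},
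&&q_1\partial_{q_1}-p_1\partial_{p_1}+p_2\partial_{p_2}+z_2\partial_{z_2},\\
&x_1\partial_{p_1}+q_1\partial_{z_1},
&&x_1\partial_{q_1}+p_1\partial_{z_1}-x_2\partial_{z_2}.
\end{align*}
We have $P(\Omega)=(1+t)^4$ and $P(\g)=(1+t)^4(1+t^2)$. The cochain dual to $\sigma_1\wedge\sigma_2$ is the logarithmic form
$$d\Big(\frac{p_1F_1}{x_2F_2}\Big)\wedge d\Big(\frac{p_2F_2}{x_1F_1}\Big),$$
which is exact on $\Omega$ but has no logarithmic primitive.

With $e$ arrows in each direction between two vertices, we get $n=8e$, and \eqref{eqn:comparison} has a kernel of dimension $e^2$ in degree $2$.
\end{example}

\subsection{An additive relative invariant that does not decompose}
Let a connected linear group $G$ have an open orbit $\Omega$, whose complement need not be a free divisor. An \emph{additive relative invariant} is a rational function $h$ such that $h(gv)-h(v)=\Phi(g)$ on $\Omega$, for a homomorphism $\Phi:G\to(\C,+)$ of algebraic groups. Each such $\Phi$ determines $h$ up to an additive constant. Conjecture 3.16 of \cite{pike} asserts that the space of these $\Phi$ has a basis for which the denominator of each $h$ is a power of one irreducible polynomial. This is false.

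\begin{example}
Let $G\subset\GL_4(\C)$ consist of the maps
$$(x_1,x_2,p,q)\mapsto\Big(a^2x_1,\ b^2x_2,\ ab(p+cx_1),\ b^2\big(q+cp+\tfrac12c^2x_1+ex_2\big)\Big),$$
with $a,b\in\C^*$ and $c,e\in\C$. It is the semidirect product of a torus with the abelian group generated by the vector fields $x_1\partial_p+p\partial_q$ and $x_2\partial_q$. The torus acts nontrivially on the first of these and trivially on the second. So the homomorphisms $G\to(\C,+)$ are the multiples of the parameter $e$.

The set $x_1x_2\neq0$ is an orbit, and
$$h=\frac{2x_1q-p^2}{2x_1x_2}$$
satisfies $h(gv)-h(v)=e$. Every nonconstant additive relative invariant is therefore a nonzero multiple of $h$ plus a constant. In lowest terms, its denominator is $x_1x_2$.
\end{example}

\section{The comparison theorem}\label{sec:main}
\subsection{The main theorem}
\begin{theorem}\label{thm:main}
The comparison maps \eqref{eqn:comparison} have the following properties.
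\begin{enumerate}
\item For every linear free divisor in $\C^n$ with $n\leq7$, they are isomorphisms in all degrees.
\item For every $d\geq2$ and $n\geq4d$, there is a linear free divisor in $\C^n$ for which they are isomorphisms in degrees less than $d$, but not in degree $d$.
\end{enumerate}
In particular, the GLCT holds for all linear free divisors in $\C^n$ if and only if $n\leq7$.
\end{theorem}
\begin{proof}
For (2), apply Theorem \ref{thm:quiver} to the oriented cycle of length $d$, and multiply the equation by $n-4d$ new variables. This multiplies both $P(\g)$ and $P(\Omega)$ by $(1+t)^{n-4d}$. Part (1) follows from Propositions \ref{prop:solvable} and \ref{prop:nonsolvable} below.
\end{proof}

\subsection{Solvable groups}
\begin{proposition}\label{prop:solvable}
If $G$ is solvable and $n\leq7$, then $D$ is positive.
\end{proposition}
\begin{proof}
We use the notation of \S\ref{sec:solvable}. In this proof ``weight'' means reduced weight; it suffices to place the weights of $\fu$ in an open half-space.

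By Corollary \ref{cor:onenonlinear} we may assume $s\geq2$. If $s\geq3$, then \eqref{eqn:degrees} forces $k=1$ and $s=m=3$. The $F_j$ are then quadrics, so each $c_j$ is a power of $x_1$ up to a constant, and Lemma \ref{lemma:cones} applies. Thus we assume $s=2$, and $k+m\leq5$. Let $y$ and $z$ be the pivots of $F_1$ and $F_2$. The last coordinate is $z$, and it does not occur in $F_1$.

If $F_1$ is a quadric, let $E_1\subseteq V^*$ be the span of its partial derivatives, and let $E=E_1+\spn(x_1,\ldots,x_k)$. This is a proper $G$--submodule of $V^*$. We choose the triangular coordinates afresh so that an initial segment spans $E$. By Lemma \ref{lemma:pivots}, the last coordinate is still the pivot of $F_2$, and $y$ is the last coordinate in $E$.

\medskip\noindent
\emph{Case 1: $F_1$ does not divide $M$.}
Lemma \ref{lemma:cones} applies, so we may assume $k\geq2$ and $m\leq3$. Identify the space of weights with the plane so that $\psi_1$ and $\psi_2$ have arguments $0$ and $\pi/2$. Each $C_i$ is a sector of angle less than $\pi$ containing the first quadrant. Its edges thus have arguments in $(-\pi/2,0]$ and $[\pi/2,\pi)$.

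Among the weights of all of the sets $R_i$, let $\alpha$ have the least argument and $\beta$ the greatest. If $\arg\beta-\arg\alpha<\pi$, we are done by Lemma \ref{lemma:cones}(2). Assume that $\arg\beta-\arg\alpha\geq\pi$; we derive a contradiction. Say that $R_i$ has weights $\alpha,\gamma$ and $R_j$ has weights $\beta',\beta$. Then
$$\arg\alpha<\arg\beta'\leq0<\pi/2\leq\arg\gamma<\arg\beta.$$
In the basis $\alpha,\gamma$, we have $\beta=a\alpha+b\gamma$ with $a<0$ and $b\leq0$.

The weights $\alpha$ and $\beta$ belong to non-pivot coordinates, say $p$ and $q$. As $\psi_1$ is in the interior of $C_i$, Lemma \ref{lemma:points} shows that $F_1$ involves the coordinate $w\in R_i$ of weight $\gamma$. So $w$ is a third non-pivot, and it precedes $y$. Hence $m=3$ and the weights of $\fu$ are $\alpha,\gamma,\beta$. The weights of $N$ are $\alpha,\gamma,\beta,\psi_1,\psi_2$, which forces $\beta'=\psi_1$.

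By \eqref{eqn:splitN}, the map $\fu\to N/V_{R_i}$, $\xi\mapsto\xi v_i$, is invertible. A nonzero term of its determinant matches the list $(\alpha,\gamma,\beta)$ with the list $(\beta,\psi_1,\psi_2)$, in some order, by adding $0$, $\alpha$ or $\gamma$ to each entry. The images of $\alpha$ and $\gamma$ lie in $C_i$, so they are $\psi_1$ and $\psi_2$ in some order. Comparing arguments, we find
$$\psi_1=\alpha+\gamma,\qquad \psi_2\in\{\gamma,2\gamma\}.$$
In the same way, $v_j$ matches $(\alpha,\gamma,\beta)$ with $(\alpha,\gamma,\psi_2)$ by adding $0$, $\psi_1$ or $\beta$. Since $a<0$, the entry $\beta$ must receive $\psi_1$, so $\beta+\alpha+\gamma\in\{\alpha,\gamma,2\gamma\}$. With $a<0$ and $b\leq0$ this leaves only $\beta=-\alpha$.

Let $\eta,\rho\in\fu$ be nonzero of weights $-\alpha$ and $\gamma$. By weights, and because $w$ precedes $y$, the element $\eta$ annihilates $p,w,y$, as well as every $x_l$. It has rank at least $2$, so $\eta z\neq0$. Therefore $\psi_2=\gamma$, and $\eta z$ is a nonzero multiple of $y$.

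Again by weights, $\rho p=\rho q=0$, while $\rho w$ and $\rho z$ lie in $\spn(x_1,\ldots,x_k)$. Moreover $\rho w\neq0$, as it is a block in the proof of Lemma \ref{lemma:cones}. Since $\gamma-\alpha$ is not a weight of $\fu$, the elements $\eta$ and $\rho$ commute. Thus $\rho\eta z=\eta\rho z=0$, and $\rho y=0$. But now
$$0=\rho F_1=(\rho w)\,\frac{\partial F_1}{\partial w}\neq0.$$

\medskip\noindent
\emph{Case 2: $F_1$ divides $M$.}
By Lemma \ref{lemma:pivots}, $F_1$ divides $\partial F_2/\partial z$, so $\deg F_1<\deg F_2$. As $\deg F_1+\deg F_2=m+2\leq6$, we have $\deg F_1=2$ and $\deg F_2=m\in\{3,4\}$. Up to a constant, $M$ is $F_1$ times a monomial in the $x_l$. Let $x_1,\ldots,x_k,p_1,\ldots,p_j,y$ be the coordinates in $E$.

By Lemma \ref{lemma:remove} and Corollary \ref{cor:onenonlinear}, we may assume that $F_1$ involves a coordinate whose weight does not vanish on $X_r$. The weights of $F_1$, $y$ and the $x_l$ do vanish on $X_r$. So $F_1$ contains a product of two of the $p_l$ whose weights $\alpha,\gamma$ take opposite nonzero values on $X_r$. In particular, $j\geq2$. Also $\alpha+\gamma=\psi_1$, and $\alpha,\gamma$ are linearly independent.

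Let $\fu'\subseteq\fu$ be the subalgebra annihilating all $p_l$. It annihilates $F_1$ and the $x_l$, hence all of $E$. Therefore $\fu/\fu'$ embeds, as a Lie algebra of nilpotent endomorphisms, in the orthogonal Lie algebra of the nondegenerate quadric $F_1$ on $E_1^*$. Since $M\neq0$, we have $\dim\fu/\fu'\geq j$.

If $\dim\fu/\fu'=j$, then $M=M'M''$. Here $M'$ is the minor of $\fu/\fu'$ on $p_1,\ldots,p_j$, and $M''$ is the minor of $\fu'$ on the other $m-j$ non-pivots. As $M'$ does not involve $y$, the quadric $F_1$ divides $M''$, and $m-j\geq2$.

If $j=2$, then by weights $F_1$ is a combination of $p_1p_2$ and one monomial $x_ly$. It has rank $4$, so $\dim\fu/\fu'\leq2$. These observations show that $m=4$ and $k=1$, and leave two possibilities: either $j=3$ and $\fu'=0$, or $j=\dim\fu'=2$. Write $x=x_1$, and note that $E=E_1$.

Suppose that $j=3$. Then $\fu$ is a four-dimensional algebra of nilpotent elements of $\so_5$, so it is the nilradical of a Borel subalgebra. The torus $T'$ acts on $E$ by similitudes, and $0,\alpha,\gamma$ are among its weights there. Its image in the adjoint group is thus a maximal torus, and this torus normalizes $\fu$. The weights of $\fu$ are therefore a system of positive roots, and lie in an open half-plane.

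Suppose that $j=2$. Then $M''$ is a constant multiple of $F_1$, and $M'$ of $x^2$. It follows that $\fu/\fu'$ has weights $\alpha,\gamma$, and that the corresponding weight vectors translate $p_1$ and $p_2$ independently by nonzero multiples of $x$.

Use a weight basis of $\fu'$. Since $F_1$ has rank $4$, the four entries of the matrix defining $M''$ are a weight basis of $E$. They are thus multiples of $x,p_1,p_2,y$, with $x$ and $y$ on the same diagonal. Name the basis $\zeta,\zeta'$ and the two remaining non-pivots $h,h'$ so that, up to nonzero constants and the exchange of $p_1$ with $p_2$,
$$\zeta h=y,\qquad\zeta h'=p_1,\qquad\zeta'h=p_2,\qquad\zeta'h'=x.$$
Let $\alpha$ denote the weight of $p_1$, and $\kappa$ the weight of $\zeta$. Then $h'$ and $\zeta'$ have weight $\kappa+\alpha$, and $h$ has weight $\kappa+\alpha+\gamma$. The weights of $\fu$ are $\alpha,\gamma,\kappa+\alpha,\kappa$.

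Let $\ell$ be the linear function with $\ell(\alpha)=\ell(\gamma)=1$. As $F_1(v_1)\neq0$ and $x(v_1)=0$, we have $P_1=\{p_1,p_2\}$. Hence $F_2$ contains a quartic monomial in $p_1,p_2$, and $\ell(\psi_2)=4$. Since $\partial F_2/\partial z$ is a multiple of $xF_1$, the weight of $z$ is $\psi_2-\psi_1$, on which $\ell$ equals $2$.

Take $v$ in the open orbit of $\{F_1=0\}$, so that $x(v)\neq0$. After moving $v$ by $U$ we have $p_1(v)=p_2(v)=0$, and then $y(v)=0$. All coordinates of $\zeta v$ other than $z$ now vanish. However, $\zeta v\neq0$ by Theorem \ref{thm:pike}(2). So $\zeta z$ is a nonzero linear form in $x,p_1,p_2,y,h,h'$, and comparing weights gives
$$2-\ell(\kappa)\leq\max(2,\ \ell(\kappa)+2).$$
Thus $\ell(\kappa)\geq0$, and $\ell$ is positive on the other three weights of $\fu$ and on all weights of $[\fu,\fu]$. If $\kappa=0$, then $\zeta\notin[\fu,\fu]$, and $\zeta$ commutes with $\ft$, which is spanned by $I$ and the Lie algebra of $T'$. This contradicts \eqref{eqn:h1}. Hence $\kappa\neq0$, and a small perturbation of $\ell$ is positive on all four weights.
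\end{proof}

\subsection{Other groups}
\begin{proposition}\label{prop:nonsolvable}
If $G$ is not solvable and $n\leq7$, then the GLCT holds.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:hs} and \eqref{eqn:h1}, we may assume $m\geq2$. As $r\geq1$, the semisimple part of $\fl$ has dimension at most $4$, so it is $\fsl_2$. Then $n=r+3+m$, and $(r,m)$ is $(1,3)$, $(1,2)$ or $(2,2)$.

Suppose that $(r,m)=(1,3)$, so $n=7$. Conjugate the element $X$ of Theorem \ref{thm:pike}(2) into $\fl=\C I\oplus\fsl_2$. Since $\chi_1(I)=7$, we have $X\in\frac17I+\fsl_2$. Let $B$ be the list of the six eigenvalues of $X$ on $\fsl_2\oplus\fu$. It contains $0$ and is symmetric about $0$. By Corollary \ref{cor:basic}\eqref{it:spectrum}, $B\cup\{1\}$ is the list of eigenvalues on $V$, so it is symmetric about $\frac17$. Starting from $1$ and applying the two symmetries alternately, we find that $B$ contains $\pm\frac57$, $\pm\frac37$ and $\pm\frac17$. This leaves no room for $0$, so the case does not occur.

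Now let $m=2$, so that $\fu$ is abelian. If the GLCT fails, then $L$ acts trivially on $\bigwedge^2\fu$. Equivalently, every element of $\g$ has trace zero on $\fu$. We assume this and derive a contradiction.

First suppose that $\fsl_2$ acts trivially on $\fu$. By \eqref{eqn:h1}, $\fz$ acts on $\fu$ with nonzero weights $\pm\alpha$. Hence $r=2$, $n=7$, and the center of $\g$ is $\C I$. The projections onto the $\fsl_2$--isotypic components of $V$ commute with $\g$, so they lie in its center by Corollary \ref{cor:basic}\eqref{it:normalizer}. Thus $V$ is isotypic. As $7$ is prime and $\fsl_2$ acts nontrivially, $V$ is irreducible under $\fsl_2$. By Schur's lemma $\fu$ acts by scalars, which is impossible.

So $\fu$ is the standard $\fsl_2$--module, and $\fz$ is central in $\g$. We shall construct $\delta\in\gl(V)$ commuting with $\fl$ such that $[\delta,\xi]=\xi$ for all $\xi\in\fu$. Then $\delta\in\g$ by Corollary \ref{cor:basic}\eqref{it:normalizer}, and its trace on $\fu$ is $2$, the desired contradiction.

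It suffices to construct $\delta$ on each indecomposable summand $W$ of $V$. The center $\fz$ acts on $W$ by scalars. Either $n=6$, or $r=2$ and there are at least two summands; in both cases $\dim W\leq6$. Write $W=\bigoplus_jS_j\otimes W_j$, where $S_j$ is the simple $\fsl_2$--module of dimension $j+1$. By the Clebsch--Gordan rule, the action of $\fu\cong S_1$ is given by maps $W_j\to W_{j\pm1}$. If $\fu$ acts trivially, take $\delta=0$. Otherwise, the set of $j$ with $W_j\neq0$ is an interval with at least two elements. By dimension it is contained in $\{0,1,2\}$.

If $W_2\neq0$, then every $W_j$ has dimension at most one. As $\fu$ acts nilpotently, at most one of the two maps between $W_j$ and $W_{j+1}$ is nonzero. We take $\delta$ to be a scalar on each $S_j\otimes W_j$, increasing by $1$ along each nonzero map.

If $W_2=0$, then for some $a:W_0\to W_1$ and $b:W_1\to W_0$ the action is
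$$\xi\cdot w=\xi\otimes aw,\qquad \xi\cdot(\eta\otimes w')=\omega(\xi,\eta)\,bw',$$
where $\omega$ is the invariant symplectic form on $S_1$. Commutativity of $\fu$ forces $ba=0$ and $ab=0$, so $\fu$ annihilates $\fu W$. We take $\delta=1$ on $\fu W$ and $\delta=0$ on an $\fl$--stable complement.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main}(1), the divisor in $\C^5$ found in \cite{delvalle} satisfies the GLCT. For linear free divisors, the global comparison theorem is therefore strictly weaker than the local one.
\end{remark}

\begin{remark}
Our counterexamples are reducible, and we do not know whether the GLCT holds for all irreducible linear free divisors. If $r=1$, then $\fz=\C I$ and $L$ acts trivially on $\bigwedge^m\fu$, so $H^m(\fu)^L\neq0$. An irreducible linear free divisor thus satisfies the GLCT if and only if $G$ is reductive. The problem is therefore equivalent to Pike's question \cite[Remark 5.21]{pike} of whether a nonreductive irreducible example exists. By Theorem \ref{thm:main}(1), there is none for $n\leq7$.
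\end{remark}

\begin{thebibliography}{GMNS09}

\bibitem[CG90]{cg}
L.~J. Corwin and F.~P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications. Part I}, Cambridge Studies in Advanced Mathematics, vol.~18, Cambridge University Press, 1990.

\bibitem[CNM96]{cnm}
F.~J. Castro-Jim\'enez, L.~Narv\'aez-Macarro, and D.~Mond, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996), no.~8, 3037--3049.

\bibitem[dVR25]{delvalle}
A.~del Valle Rodr\'iguez, \emph{On strong Euler-homogeneity and Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on free divisors}, arXiv:2504.21829, 2025.

\bibitem[FK12]{fk}
G.~Fels and W.~Kaup, \emph{Nilpotent algebras and affinely homogeneous surfaces}, Math. Ann. \textbf{353} (2012), 1315--1350.

\bibitem[GMNS09]{gmns}
M.~Granger, D.~Mond, A.~Nieto-Reyes, and M.~Schulze, \emph{Linear free divisors and the global logarithmic comparison theorem}, Ann. Inst. Fourier (Grenoble) \textbf{59} (2009), no.~2, 811--850.

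\bibitem[GMS11]{gms}
M.~Granger, D.~Mond, and M.~Schulze, \emph{Free divisors in prehomogeneous vector spaces}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), no.~5, 923--950.

\bibitem[HS53]{hs}
G.~Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. (2) \textbf{57} (1953), 591--603.

\bibitem[HT99]{ht}
B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem[Kim03]{kimura}
T.~Kimura, \emph{Introduction to prehomogeneous vector spaces}, Translations of Mathematical Monographs, vol.~215, American Mathematical Society, 2003.

\bibitem[Pik14]{pike}
B.~Pike, \emph{Additive relative invariants and the components of a linear free divisor}, arXiv:1401.2976, 2014.

\bibitem[Sai80]{saito}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), no.~2, 265--291.

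\end{thebibliography}
\end{document}
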